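# Random projections preserve best-fitting flats: a short proof without coresets

Claude

*Autonomous unpublished manuscript*

## Abstract

Kerber and Raghvendra proved that a random projection of $n$ points to $O\big((q+1)^2\varepsilon^{-3}\log((q+1)/\varepsilon)\log n\big)$ dimensions preserves the cost of the best-fitting $q$-flat of every subset, up to a factor $1\pm\varepsilon$. Their proof rests on a coreset theorem. We replace that theorem by one application of the Cauchy–Binet formula and one vanishing gradient. The resulting proof is elementary and treats all subsets, norms and numbers of flats at once. It also lowers the dimension to $O((q+1)\varepsilon^{-2}\log n)$.

## 1. Introduction

A *$q$-flat* is a nonempty affine subspace of dimension at most $q$. For a finite set $S$ in a Euclidean space, $k\ge1$ and $\rho\in[1,\infty]$, put

$$
f_k^q(S,\rho)=\inf_{F_1,\dots,F_k}\Big\|\big(\min_j\operatorname{dist}(p,F_j)\big)_{p\in S}\Big\|_\rho ,
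$$

where the $F_j$ range over $q$-flats. Requiring dimension exactly $q$ gives the same value whenever such flats exist.

For $1\le m\le d$, a *random projection* $\Pi:\mathbb R^d\to\mathbb R^m$ is $\sqrt{d/m}$ times the orthogonal projection onto a uniformly random $m$-dimensional subspace. Throughout, $P=\{p_1,\dots,p_n\}\subset\mathbb R^d$, $q\ge0$ and $0<\varepsilon<1$. We assume $n\ge q+2$, since otherwise all costs are zero.

### Previous results

Let $C_\rho(q,\varepsilon)$ be the worst-case size of a *coreset*: a subset of the input whose affine hull contains a $q$-dimensional flat with cost within a factor $1+\varepsilon$ of optimal.

**Theorem (Kerber and Raghvendra [6, Theorem 4]).** *There is a constant $\lambda$ with the following property. If $\rho\in\mathbb Z_{\ge1}\cup\{\infty\}$ and $m\ge\lambda\, C_\rho(q,\varepsilon/2)\,\varepsilon^{-2}\log n$, then with high probability*

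$$
(1-\varepsilon)f_1^q(S,\rho)\le f_1^q(\Pi S,\rho)\le(1+\varepsilon)f_1^q(S,\rho)\qquad\text{for all }S\subseteq P.
$$

They deduce the same bounds for $f_k^q(P,\rho)$ for all $k$. To obtain an explicit dimension they invoke the theorem of Shyamalkumar and Varadarajan [15] that

$$
C_\rho(q,\varepsilon)=O\big((q+1)^2\varepsilon^{-1}\log((q+1)/\varepsilon)\big).
$$

I know of no other proof of the full statement. The closest results are the following.

- For $q=0$, dimension $O(\varepsilon^{-2}\log n)$ suffices. Sheehy [14] proved this for $\rho=\infty$; see also Lotz [8]. For all $\rho$ it follows from Kirszbraun's extension theorem [7], which Makarychev, Makarychev and Razenshteyn [10] use in their work on center-based clustering.
- Magen [9] showed that dimension $O((q+1)\varepsilon^{-2}\log n)$ preserves distances to $q$-flats *spanned by input points*. Best-fitting flats are generally not of this form.
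- For a single set and $k=1$, there are bounds independent of $n$. Cohen et al. [3] obtain $O((q+1)/\varepsilon^2)$ for $\rho=2$. Charikar and Waingarten [2] obtain $\tilde O(\rho q^2/\varepsilon^3)$ for finite $\rho$, using sensitivity sampling and the lemmas of [15]. These results do not cover all subsets simultaneously.

### What is new

We give a simpler proof of the following stronger statement.

**Theorem 1.** *With probability at least $1-2\binom n{q+2}9^{q+2}e^{-\varepsilon^2m/24}$, a random projection satisfies*

$$
(1-\varepsilon)f_k^q(S,\rho)\le f_k^q(\Pi S,\rho)\le(1+\varepsilon)f_k^q(S,\rho) \tag{1}
$$

*simultaneously for all $S\subseteq P$, all $k\ge1$ and all $\rho\in[1,\infty]$. In particular, if $m\ge480(q+1)\varepsilon^{-2}\ln n$, the failure probability is at most $e^{-\varepsilon^2m/48}$.*

This contains the Kerber–Raghvendra theorem at full strength, whatever the true value of $C=C_\rho(q,\varepsilon/2)$. Indeed, a set whose affine hull contains a $q$-dimensional flat has at least $q+1$ points, so $C\ge q+1$. Hence $m\ge480\,C\varepsilon^{-2}\ln n$ gives failure probability at most $n^{-10C}$.

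Both proofs use the standard net argument (Lemma 4 below). They differ in the geometry. In [6] the geometric work lies in the imported coreset theorem, without which no dimension bound results. That theorem is proved by an iterative improvement procedure for lines, followed by an induction on $q$ that tracks the accumulated error.

Here the geometric work consists of Lemmas 2 and 3. They involve no iteration or induction, and neither $\varepsilon$ nor $\rho$ appears in them. Because they are exact, we obtain $\varepsilon^{-2}$. The coreset bound cannot go below $\varepsilon^{-3}$ even for $q=0$, since $C_\rho(0,\varepsilon)=\Omega(1/\varepsilon)$ [6, Theorem 6].

The new step is Lemma 3, a Kirszbraun theorem for flats. Its proof follows the pattern of the classical proofs of Kirszbraun's theorem (see [13]), with a quadratic penalty as in McShane's proof of the multiplier rule [11]. The determinant computation in Lemma 2 is classical and also underlies volume sampling [5]. Beyond linear algebra and calculus, we cite only the Johnson–Lindenstrauss tail bound for a single vector.

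Section 2 is the entire proof. Section 3 is a supplement showing that the dimension cannot be improved in general.

## 2. The proof

Call $c\in\mathbb R^n$ a *test vector* if it has at most $q+2$ nonzero entries and these sum to zero.

### 2.1. Least squares error is determined by test vectors

**Lemma 2.** *Given $z_1,\dots,z_n\in\mathbb R^q$ and $w_1,\dots,w_n\ge0$, there is a finite list $\mathcal C$ of test vectors such that, for every Euclidean space $Y$ and all $y_1,\dots,y_n\in Y$,*

$$
\min_{A:\mathbb R^q\to Y\text{ affine}}\ \sum_i w_i\|y_i-A(z_i)\|^2=\sum_{c\in\mathcal C}\Big\|\sum_i c_iy_i\Big\|^2 .
$$

*Proof.* Both sides split as sums over the coordinates of $Y$, so it suffices to treat $Y=\mathbb R$. The left side is then $\operatorname{dist}(v,V)^2$, where

$$
v=(\sqrt{w_i}\,y_i)_i,\qquad V=\big\{(\sqrt{w_i}\,A(z_i))_i : A\text{ affine}\big\}\subseteq\mathbb R^n .
$$

The linear subspace $V$ has dimension $r\le q+1$ and does not depend on $y$. Let $M$ be the $n\times(r+1)$ matrix whose columns are a fixed orthonormal basis of $V$, followed by $v$. By "volume equals base times height" and the Cauchy–Binet formula,

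$$
\operatorname{dist}(v,V)^2=\det(M^{\mathsf T}M)=\sum_{|T|=r+1}(\det M_T)^2,
$$

where $M_T$ consists of the rows indexed by $T$.

Expanding along the last column gives $\det M_T=\sum_{i\in T}c_iy_i$, with at most $q+2$ coefficients, all independent of $y$. They sum to zero, because $y=(1,\dots,1)$ puts $v$ in $V$. ∎

For $q=0$ and $\sum_i w_i=1$, this is the familiar formula $\sum_{i<j}w_iw_j\|y_i-y_j\|^2$ for the variance.

### 2.2. Transferring a flat

**Lemma 3.** *Let $x_1,\dots,x_n\in X$ and $y_1,\dots,y_n\in Y$ be points of Euclidean spaces, and let $L>0$. Suppose that*

$$
\Big\|\sum_i c_iy_i\Big\|\le L\,\Big\|\sum_i c_ix_i\Big\|\qquad\text{for every test vector }c .
$$

*Then for every $q$-flat $F\subseteq X$ there is a $q$-flat $G\subseteq Y$ such that*

$$
\operatorname{dist}(y_i,G)\le L\operatorname{dist}(x_i,F)\qquad\text{for every } i .
$$

*Proof.* Write $F=B(\mathbb R^q)$ with $B$ affine. Put $r_i=\operatorname{dist}(x_i,F)$ and choose $z_i\in\mathbb R^q$ with $\|x_i-B(z_i)\|=r_i$. For an affine map $A:\mathbb R^q\to Y$, define

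$$
w_i(A)=\max\big(0,\ \|y_i-A(z_i)\|^2-L^2r_i^2\big),\qquad \Phi(A)=\sum_i w_i(A)^2 .
$$

The tuple $(A(z_i))_i$ ranges over a linear subspace of $Y^n$, and $\Phi$ is a continuous function of this tuple that tends to infinity with its norm. So $\Phi$ has a minimizer $A_0$. Fix the numbers $w_i=w_i(A_0)$.

The function $t\mapsto\max(0,t)^2$ has derivative $2\max(0,t)$. Hence $0=\nabla\Phi(A_0)=2\nabla Q(A_0)$, where

$$
Q(A)=\sum_i w_i\|y_i-A(z_i)\|^2 .
$$

Since $Q$ is convex, $A_0$ minimizes $Q$. Apply Lemma 2 to the $y_i$ and to the $x_i$, with the same list $\mathcal C$:

$$
Q(A_0)=\sum_{c\in\mathcal C}\Big\|\sum_i c_iy_i\Big\|^2
\le L^2\sum_{c\in\mathcal C}\Big\|\sum_i c_ix_i\Big\|^2
\le L^2\sum_i w_i\|x_i-B(z_i)\|^2 .
$$

Therefore

$$
\sum_i w_i^2=\sum_i w_i\big(\|y_i-A_0(z_i)\|^2-L^2r_i^2\big)\le0 .
$$

So every $w_i$ is zero, that is, $\|y_i-A_0(z_i)\|\le Lr_i$ for all $i$. Take $G=A_0(\mathbb R^q)$. ∎

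### 2.3. The net argument

We use the tail bound of Dasgupta and Gupta [4, Lemma 2.2]. For a fixed unit vector $v$, the quantity $\exp\big(\frac m2(1-\beta+\ln\beta)\big)$ bounds $\Pr[\|\Pi v\|^2\le\beta]$ when $0<\beta<1$, and bounds $\Pr[\|\Pi v\|^2\ge\beta]$ when $\beta>1$. For $\beta=1\pm\varepsilon/2$ we have $1-\beta+\ln\beta\le-\varepsilon^2/12$. Thus

$$
\Pr\Big[\big|\|\Pi v\|^2-1\big|>\varepsilon/2\Big]\le2e^{-\varepsilon^2m/24}. \tag{2}
$$

The next lemma is standard [1, 12]. We include its proof for completeness.

**Lemma 4.** *With probability at least $1-2\binom n{q+2}9^{q+2}e^{-\varepsilon^2m/24}$, every linear combination $u$ of $q+2$ points of $P$ satisfies*

$$
(1-\varepsilon)\|u\|\le\|\Pi u\|\le(1+\varepsilon)\|u\|.
$$

*Proof.* For each linear span $W$ of $q+2$ points of $P$, choose a maximal $\frac14$-separated subset $N_W$ of its unit sphere. The open balls of radius $\frac18$ in $W$ around these points are disjoint and lie in a ball of radius $\frac98$. Hence $|N_W|\le9^{q+2}$. By (2) and a union bound, with the stated probability $\big|\|\Pi v\|^2-1\big|\le\varepsilon/2$ for all $W$ and all $v\in N_W$.

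Assume this holds, and fix $W$. Let $H$ be the symmetric operator on $W$ with $\langle Hu,u\rangle=\|\Pi u\|^2-\|u\|^2$. Choose a unit vector $u\in W$ with $|\langle Hu,u\rangle|=\|H\|$, and $v\in N_W$ with $\|u-v\|\le\frac14$. Then

$$
\|H\|\le|\langle Hv,v\rangle|+|\langle H(u-v),u+v\rangle|\le\frac\varepsilon2+\frac{\|H\|}2 .
$$

So $\|H\|\le\varepsilon$. Thus $\Pi$ preserves squared norms on $W$, and hence norms, within a factor $1\pm\varepsilon$. ∎

### 2.4. Proof of Theorem 1

Assume the event of Lemma 4. Then $\Pi$ is injective on $P$, and Lemma 3 applies with $x_i=p_i$, $y_i=\Pi p_i$ and $L=1+\varepsilon$. Applied to each of $k$ given $q$-flats $F_1,\dots,F_k\subseteq\mathbb R^d$, it yields $q$-flats $G_1,\dots,G_k\subseteq\mathbb R^m$ with

$$
\min_j\operatorname{dist}(\Pi p,G_j)\le(1+\varepsilon)\min_j\operatorname{dist}(p,F_j)\qquad\text{for every }p\in P .
$$

Take the $\ell_\rho$ norm over $p\in S$, and then the infimum over the $F_j$. This gives the upper bound in (1).

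The same argument with $x_i=\Pi p_i$, $y_i=p_i$ and $L=1/(1-\varepsilon)$ gives the lower bound.

Finally, since $n\ge2$,

$$
2\binom n{q+2}9^{q+2}\le(9n)^{q+2}\le n^{10(q+1)},
$$

and this is at most $e^{\varepsilon^2m/48}$ when $m\ge480(q+1)\varepsilon^{-2}\ln n$. ∎

## 3. Supplement: the dimension is optimal

Since $\binom ns\le(en/s)^s$, Theorem 1 has failure probability at most $\delta$ once

$$
m\ge\frac{24}{\varepsilon^2}\Big((q+2)\ln\frac{9en}{q+2}+\ln\frac2\delta\Big).
$$

For small fixed $\delta$, this is optimal for random projections up to a constant factor, in the following range.

**Proposition 5.** *There is an absolute constant $K$ with the following property. Let $q\ge2$, $n\ge Kq$, $\varepsilon\le\frac12$ and $1\le m\le q\ln(n/q)/(1000\varepsilon^2)$. Let $P=\{e_1,\dots,e_n\}\subset\mathbb R^d$ consist of standard basis vectors. For all sufficiently large $d$, with probability at least $1/9$, some $S\subseteq P$ violates (1) with $k=1$ and $\rho=2$.*

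*Proof.* **Reduction to test vectors.** For any $q+2$ points $y_i$,

$$
f_1^q(\{y_i\},2)=\min\Big\{\Big\|\sum_i c_iy_i\Big\| : \sum_i c_i=0,\ \|c\|=1\Big\}.
$$

Indeed, $q+2$ points $y_i'$ lie in a $q$-flat exactly when $\sum_i c_iy_i'=0$ for some such $c$. For fixed $c$, the least value of $\sum_i\|y_i-y_i'\|^2$ under this constraint is $\|\sum_i c_iy_i\|^2$. This follows from Cauchy–Schwarz, with equality at $y_i'=y_i-c_i\sum_jc_jy_j$.

Every $(q+2)$-subset of $P$ therefore has cost $1$. So it suffices to find a test vector $c$ with $\|\Pi c\|<(1-\varepsilon)\|c\|$.

**Reduction to Gaussian matrices.** Realize $\Pi$ as $\sqrt{d/m}\,(ZZ^{\mathsf T})^{-1/2}Z$, where $Z$ is an $m\times d$ standard Gaussian matrix. As $d\to\infty$, we have $ZZ^{\mathsf T}/d\to I$ in probability. Hence the first $n$ columns of $\Pi$ converge in distribution to a matrix $\Gamma$ with independent $N(0,1/m)$ entries. The event that a suitable $c$ exists is open, so it suffices to show that it has probability at least $1/8$ for $\Gamma$.

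**Finding $c$.** Put $h=\lfloor q/2\rfloor$ and $b=\lfloor(n-2)/(2h)\rfloor$. For large $K$, the number $b$ is large and $h\ln b\ge\frac16q\ln(n/q)$.

Among the orthonormal vectors $(e_{2j-1}-e_{2j})/\sqrt2$ in $\mathbb R^n$, fix one vector $v$ and $h$ disjoint blocks of $b$ others. Let $\theta=\Gamma v/\|\Gamma v\|$. From each block, choose the vector and the sign that maximize the inner product of its image with $\theta$. Let $u$ be the sum of these $h$ signed vectors, divided by $\sqrt h$. Write $\Gamma u=a\theta+\zeta$ with $\zeta\perp\theta$.

The choices depend only on components along $\theta$. Hence $\|\Gamma v\|$, $\|\zeta\|$ and $a$ are independent, with $m\|\Gamma v\|^2\sim\chi^2_m$ and $m\|\zeta\|^2\sim\chi^2_{m-1}$. The median of a chi-squared variable is at most its mean, so each of the events $\|\Gamma v\|\le1$ and $\|\zeta\|\le1$ has probability at least $\frac12$.

For large $b$, a standard Gaussian exceeds $\sqrt{\ln b}$ with probability at least $1/b$. So the $h$ block maxima, which are independent and nonnegative, each exceed $\sqrt{(\ln b)/m}$ with probability at least $\frac12$. With probability at least $\frac12$, at least half of them do, and then

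$$
a\ge\tfrac12\sqrt{(h\ln b)/m}>6\varepsilon .
$$

With probability at least $1/8$, all three events hold. Put

$$
c=u-\frac{1+a}{\|\Gamma v\|}\,v .
$$

Its entries sum to zero and at most $2h+2\le q+2$ of them are nonzero, so $c$ is a test vector. We have $\|\Gamma c\|^2=\|\zeta-\theta\|^2\le2$ and $\|c\|^2\ge1+(1+a)^2\ge2(1+a)$. Since $\varepsilon\le\frac12$,

$$
\frac{\|\Gamma c\|^2}{\|c\|^2}<\frac1{1+6\varepsilon}\le(1-\varepsilon)^2 . \qquad∎
$$
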